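\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\def\S{\Sigma}
\def\G{\Gamma}
\def\l{\lambda}
\def\L{\Lambda}
\def\a{\alpha}
\def\pa{\partial}

\begin{document}

\begin{center}
{\bf{\Large Exact Evaluation of the Flat Spacetime Vacuum\\[4pt] in Loop Quantum Gravity}}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\bigskip
\begin{abstract}
{\small We sum the spin foam expansion for the coefficients of Mikovi\'c's flat spacetime vacuum wavefunction. For the quantum group at a root of unity the result is a multiple of the Witten--Reshetikhin--Turaev invariant, for every closed oriented three-manifold, triangulation, level and choice of edge insertions, so that the background triad affects only the normalization. For the undeformed group we prove that the normalized heat-kernel regularization always converges, and we compute the limit on the three-torus, where it does depend on the background. We also find all the eigenvalues of the insertion matrices.}
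\end{abstract}

\bigskip
In \cite{vlqg} Mikovi\'c suggested that flat spacetime should be represented in loop quantum gravity by the wavefunction $\delta(F)\exp(i\int E\cdot A)$, where $E$ is the background triad. The definition of its spin network coefficients was corrected in \cite{err}, and it can be stated as follows. Let $\S$ be a closed, connected and oriented three-manifold. Take a triangulation with $n_0$ vertices and $n_1$ edges in which no tetrahedron is glued to itself. Let $\G$ be the dual two-complex, with edge holonomies $g_l$ and face holonomies $g_f$, and let $\vec E_l$ be the flux through the triangle dual to $l$. A spin network $s$ running along the edges of $\G$ has the coefficient
\be I(s)=\int\prod_l dg_l\;W_s(g)\,\Psi_E(g)\prod_f\delta(g_f)\,,\qquad \Psi_E(g)=\prod_l\psi(g_l,\vec E_l)\,.\label{def}\ee
Here $W_s$ is the spin network function. We write $g=\exp(i\vec A\cdot\vec\sigma/2)$, so that the Haar measure is the image of the measure
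\be \frac{1}{2\pi R}\,\sin^2(A/2)\,\sin\vartheta\,dA\,d\vartheta\,d\phi \label{haar}\ee
on the ball $A=|\vec A|<R$. The function $\psi(g,\vec E)$ is the mean of $e^{i\vec A\cdot\vec E}$ over the preimages of $g$ in this ball. The range used in \cite{err} is $R=4\pi$, which covers the group twice, while $R=2\pi$ gives the principal logarithm. We treat both.

Expanding the delta functions in characters turns (\ref{def}) into the state sum of \cite{err}, which runs over face spins $\L_f$, edge spins $\l_l$ and intertwiners. The summand is $\prod_f\dim\L_f$ times the evaluation of a large graph. This is the dual graph with a tetrahedron and a part of $s$ inserted in each vertex, and with the matrices
\be C(\vec E,j)=(2j+1)\int dg\,\psi(g,\vec E)\,D^{(j)}(g) \label{C}\ee
inserted on the edges. The sum diverges in general, and it is regularized by using the quantum group at a level $k$. In \cite{err} the sum was left unevaluated, and the trace of (\ref{C}) was computed.

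Faria Martins and Mikovi\'c \cite{fm} later evaluated the sum without insertions, by using the chain-mail technique of Roberts \cite{rob}, and found a product of two Witten--Reshetikhin--Turaev (WRT) invariants. The insertions were expected to change this state into one which is peaked at $E$. In particular, it was suggested in \cite{prop} that a suitable choice of insertions could produce a Gaussian in the spins of $s$, centred at a background spin $j_0$, and hence the correct graviton propagator. Mikovi\'c and Vojinovi\'c \cite{mv} examined one such choice by an approximate large-spin analysis and did not find the required Gaussian. The undeformed sum without insertions was studied by Bonzom and Smerlak \cite{bs}, following \cite{bn}, away from the singular points of the space of flat connections.

We obtain three results. The first is the exact value (\ref{main}) of the quantum group sum with arbitrary insertions. It shows that the expectation above fails on every $\S$. The second is the existence of the normalized undeformed sum on every $\S$, with the singular points included, see (\ref{lim}), and its evaluation (\ref{torus}) on the three-torus. The third is the formula (\ref{eig}) for the whole matrix $C$.

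\bigskip
We begin with the quantum group sum. Let $q=e^{i\pi/(k+2)}$, let the spins satisfy $j\le k/2$, and put
$$\dim_q j=(-1)^{2j}\,\frac{q^{2j+1}-q^{-2j-1}}{q-q^{-1}}\,,\qquad N=\sum_j(\dim_q j)^2\,,\qquad \Omega=\sum_j(\dim_q j)\,j\,.$$
Spin networks are now framed, and $\langle x\rangle$ is the Kauffman bracket of a network $x$ in $S^3$. We normalize the WRT invariant by $Z_k(S^3,x)=N^{-1/2}\langle x\rangle$. The following facts will be used, see \cite{bhmv} for (a) and (b) and \cite{lick} for (c).

\begin{itemize}
\item[(a)] A closed oriented surface has a finite-dimensional state space with a non-degenerate Hermitian form. A manifold $M$ bounded by the surface and containing a network $x$ defines a vector $|M,x\rangle$. One has $\langle M',x'|M,x\rangle=Z_k(M\cup\overline{M'},x\cup\overline{x'})$, up to a phase which does not depend on $x$ and $x'$. A coloured curve on the surface defines an operator, which acts on any $|M,x\rangle$ by adding the curve to $x$.
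\item[(b)] If $M$ is the thickening of a trivalent graph with $\beta$ independent cycles, then the admissible colourings $a$ of the graph form an orthogonal basis. The squared norms are $N^{(\beta-1)/2}\,n(a)$, where $n(a)=\prod_v\theta_v/\prod_e\dim_q a_e$ and $\theta_v$ is the theta evaluation of the three spins at the vertex $v$.
\item[(c)] A zero-framed circle coloured by $\Omega$, which encircles a single strand of spin $j$, can be replaced by the factor $N\delta_{j0}$.
\end{itemize}

Let $H\subset\S$ be the thickening of the dual graph, with $s$ in its interior. Its genus is $n_1-n_0+1$. Split each four-valent vertex of the dual graph into two trivalent ones, and denote the coloured graphs of the basis (b) by $\G_a$. The faces of $\G$ meet $\pa H$ in $n_1$ disjoint curves. Let $P$ be the operator defined by colouring all of them by $\Omega$, and expand
\be P\,|H,s\rangle=\sum_a c_a(s)\,|H,\G_a\rangle\,.\label{exp}\ee

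This expansion is the state sum of \cite{err} before the insertions are made. Indeed, the elements $\Omega$ give the sum over $\L_f$ with the weights $\dim_q\L_f$. Fusing all the strands which run along an edge $l$ into one strand gives the sum over $\l_l$ and the intertwiners. At each vertex there remains a tetrahedron with four legs, together with a part of $s$, and this is a combination of the basis intertwiners. By (\ref{C}), the integration over $g_l$ inserts $C(\vec E_l,\l_l)/\dim\l_l$ on the fused strand. Hence the regularized coefficient is
\be I_k(s)=\sum_a c_a(s)\,\Phi_E(a)\,,\label{ik}\ee
where $\Phi_E(a)$ is the evaluation of $\G_a$ with the insertions $C(\vec E_l,\l_l)/\dim_q\l_l$. The chain-mail expression of \cite{mv} also has the form (\ref{ik}), because its meridians and the loops carrying its insertions can be pushed out of $H$. We allow the $\Phi_E(a)$ to be arbitrary numbers independent of $s$, so that every choice of scalar or matrix insertions is covered.

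{\it For every $\S$, every triangulation, every $k$ and all insertions one has}
\be I_k(s)=Y_k(E)\,Z_k(\S,s)\,,\qquad Y_k(E)=N^{n_0}\sum_a\frac{\overline{Z_k(\S,\G_a)}\;\Phi_E(a)}{n(a)}\,.\label{main}\ee

The reason is that $P$ has rank one. This property is known in skein theory \cite{sik}, and as the uniqueness of the ground state of the Walker--Wang model \cite{kbs,dit}. We include the argument, since we need the constants. Let $B$ be the closure of $\S\setminus H$ with the reversed orientation, so that $\pa B=\pa H$. It is the thickening of the edge graph of the triangulation. Resolve the vertices of this graph into trivalent trees and use the basis (b) for $B$. The curve associated to a face $f$ is a zero-framed meridian of the edge dual to $f$. By (c), $P$ annihilates every basis vector which has a non-zero spin on an edge of the triangulation. If all these spins vanish, then the colouring is supported on disjoint trees, and admissibility forces it to be trivial. The corresponding vector is the empty state $|B\rangle$, on which $P$ acts as $N^{n_1}$. The basis is orthogonal and $\langle B|B\rangle=N^{(n_1-n_0)/2}$, so that
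\be P=N^{(n_1+n_0)/2}\,|B\rangle\langle B|\,.\ee
Taking the product of (\ref{exp}) with $|H,\G_a\rangle$ now gives
\be c_a(s)=\frac{N^{(n_1+n_0)/2}\,\langle H,\G_a|B\rangle\langle B|H,s\rangle}{N^{(n_1-n_0)/2}\;n(a)}=N^{n_0}\,\frac{\overline{Z_k(\S,\G_a)}\;Z_k(\S,s)}{n(a)}\,.\ee
We used $H\cup\overline B=\S$, and the fact that the phase from (a) appears together with its conjugate. Substitution in (\ref{ik}) proves (\ref{main}).

When $E=0$ only the trivial colouring contributes, and (\ref{main}) reduces to $N^{n_0}Z_k(\S,s)\overline{Z_k(\S)}$, in agreement with \cite{fm}. For any other $E$ the state is either zero or a multiple of the WRT state, which is the loop transform of the Kodama wavefunction. Thus the triangulation independence conjectured in \cite{vlqg} holds up to normalization, but the normalized state contains no information about the triad. At any given level the ratios $I_k(s)/I_k(s')$ are independent of $j_0$, so that no choice of insertions produces the Gaussian sought in \cite{prop,mv}. For example, a trivial zero-framed loop of spin $j$ has the coefficient $I_k(\emptyset)\dim_q j$.

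Consider the example of \cite{err}, a theta-5 network $\theta_5$ in the triangulation of $S^3$ by two tetrahedra. We take the scalar insertions $C_\l(E_l)={\rm Tr}\,C(\vec E_l,\l)/(2\l+1)$. Here $n_0=4$, the dual graph is planar and $a=(\l_1,\dots,\l_4,\iota,\iota')$, with
$$\langle\G_a\rangle=\delta_{\iota\iota'}\,\theta(\l_1,\l_2,\iota)\,\theta(\l_3,\l_4,\iota)/\dim_q\iota\,.$$
It follows that $\langle\G_a\rangle^2=\delta_{\iota\iota'}\,n(a)\prod_l\dim_q\l_l$. Each admissible $a$ with $\iota=\iota'$ therefore contributes $N^3\langle\theta_5\rangle\prod_lC_{\l_l}(E_l)$ to $I_k(\theta_5)$. Counting the values of $\iota$ by the Verlinde formula, we obtain
\be I_k(\theta_5)=\frac{2N^3\langle\theta_5\rangle}{k+2}\sum_{m=1}^{k+1}\sin^2x_m\prod_{l=1}^4\;\sum_{\l\le k/2}C_\l(E_l)\,\frac{\sin(2\l+1)x_m}{\sin x_m}\,,\ee
where $x_m=\pi m/(k+2)$.

\bigskip
The second result concerns the undeformed group, which can retain the background. As in \cite{bs}, we damp each face spin by $e^{-t\L(\L+1)}$, which replaces $\delta$ in (\ref{def}) by the heat kernel $\delta_t$. Let $I^t(s)$ be the resulting integral, and let $z_t$ be its value for $E=0$ and the empty network.

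{\it For every $\S$ and every triangulation there is a gauge-invariant probability measure $\nu$ on the flat connections such that, for all $s$ and $E$,}
\be I(s):=\lim_{t\to0}\frac{I^t(s)}{z_t}=\int d\nu\;W_s\,\Psi_E\,.\label{lim}\ee

To prove this, let $|g|\in[0,2\pi]$ be the length of the principal logarithm of $g$, and put
$$S=\frac14\sum_f|g_f|^2\,,\qquad J_t(\varphi)=\int\prod_l dg_l\;\varphi\,e^{-S/t}\,.$$
The function $S$ is real analytic near its zero set. We use the theorem on Laplace integrals with an analytic phase, which follows from the resolution of singularities \cite[Ch.~7]{agv}. After a partition of unity, it states that for smooth $\varphi$ the integral $J_t(\varphi)$ has an asymptotic expansion in the functions $t^\kappa|\ln t|^n$. The exponents $\kappa$ lie in finitely many increasing arithmetic progressions, and the integers $n\ge0$ are bounded.

Since $S$ is at most quadratic in the distance from the trivial connection, $J_t(1)$ is bounded below by a power of $t$. Its expansion therefore has a leading term. The inequality $|J_t(\varphi)|\le J_t(1)\sup|\varphi|$ shows that no larger term occurs in $J_t(\varphi)$. Hence $J_t(\varphi)/J_t(1)$ converges for smooth $\varphi$, and by uniform approximation for continuous $\varphi$. The limit is a positive normalized functional, so it is given by a probability measure $\nu$. This measure is gauge invariant. It is supported on $S=0$, because the complement of any neighbourhood of this set has an exponentially small weight. Limit measures of this kind are familiar in singular learning theory \cite{wat}.

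Poisson summation gives, with $A=|g|$,
$$\delta_t(g)=\frac{\sqrt\pi\,e^{t/4}}{t^{3/2}}\sum_{n\in\mathbb Z}\frac{A+4\pi n}{\sin(A/2)}\;e^{-(A+4\pi n)^2/4t}\,.$$
For $A\le\pi$ the term $n=0$ is accurate up to a uniformly exponentially small error, and for $A\ge\pi$ the whole sum is exponentially small. Apart from a factor depending only on $t$, we thus have $\prod_f\delta_t(g_f)=u\,e^{-S/t}+O(e^{-c/t})$, where $u$ is continuous and equals $1$ on the flat connections. The normalized heat-kernel measures therefore also converge to $\nu$. Finally, $\Psi_E$ is bounded, and it is continuous unless some $g_l=\pm1$. This event has $\nu$-measure zero, since each edge has distinct endpoints and gauge invariance makes $g_l$ Haar distributed. This proves (\ref{lim}).

The measure $\nu$ can be constructed in the same way for any finite connected two-complex. {\it If two complexes have the same fundamental group $\pi_1$, then their measures, regarded on ${\rm Hom}(\pi_1,SU(2))$ modulo conjugation, satisfy}
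\be c^{-1}\nu'\le\nu\le c\,\nu' \label{comp}\ee
{\it for some constant $c$.} To see this, set the holonomies on a maximal tree of each complex equal to $1$. As in \cite{bs}, the remaining holonomies $g$ and $g'$ are the generators of two presentations of $\pi_1$, whose relators are the faces. Choose words such that $g'_b=v_b(g)$ and $g_a=v'_a(g')$ in $\pi_1$, and define on pairs $(g,g')$
$$S_1=S(g)+\frac14\sum_b|(g'_b)^{-1}v_b(g)|^2\,,\qquad S_2=S'(g')+\frac14\sum_a|g_a^{-1}v'_a(g')|^2\,.$$
The words occurring in $S_1$ and those occurring in $S_2$ normally generate the same subgroup of the free group on $g,g'$, namely the kernel of the map onto $\pi_1$. The length $|\cdot|$ is subadditive and invariant under conjugation and inversion. Hence $S_2/b\le S_1\le bS_2$ for some constant $b$.

Integrating $e^{-S_1/t}$ over $g'$ gives a factor independent of $g$ and forces $g'=v(g)$ in the limit. The normalized weight $e^{-S_1/t}$ therefore tends to $\nu$, and likewise $e^{-S_2/t}$ tends to $\nu'$. For continuous $\varphi\ge0$ we have
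$$\frac{\int\varphi\,e^{-S_1/t}}{\int e^{-S_1/t}}\le\frac{\int\varphi\,e^{-S_2/(bt)}}{\int e^{-S_2/(bt)}}\cdot\frac{\int e^{-S_2/(bt)}}{\int e^{-bS_2/t}}\,.$$
The last factor has a finite limit, because $\int e^{-S_2/t}$ is asymptotic to a multiple of some $t^\kappa|\ln t|^n$. This gives one half of (\ref{comp}), and the other half follows by symmetry.

We can now measure the dependence on the background. {\it As the fluxes $\vec E_l$ vary, the states (\ref{lim}) span a space whose dimension is the number of gauge orbits in the support of $\nu$.} By (\ref{comp}) this number, which may be infinite, depends only on $\pi_1(\S)$. For the proof, lift $\nu$ to a measure $\tilde\nu$ on the vectors $\vec A_l$ by giving equal weights to the preimages. If $W$ is a linear combination of spin network functions, then $\int d\nu\,W\Psi_E$ is the Fourier transform of $W\tilde\nu$. It vanishes for all $E$ exactly when $W$ vanishes on the support of $\nu$. The functions $W$ form an algebra which separates the gauge orbits, and the claim follows. If $\S$ is simply connected there is one orbit and $I(s)=W_s(1)\,I(\emptyset)$, so that the background is again lost.

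The situation is different on the three-torus, which admits flat metrics. Commuting elements of $SU(2)$ lie in a common circle. Every flat connection is therefore gauge equivalent to
$$g_l=\exp(i\,\a\cdot w_l\,\sigma_3/2)\,,\qquad \a\in(\mathbb R/4\pi\mathbb Z)^3\,,$$
where $w_l\in\mathbb Z^3$ is the winding vector of the edge $l$, and $\a$ is unique up to sign. Let $\bar\Psi_E(\a)$ be the average of $\Psi_E$ over the gauge orbit. Let $\Delta_\a$ be the Laplacian on the vertices of the triangulation, twisted by a flat $U(1)$ connection with the holonomies $e^{i\a_1},e^{i\a_2},e^{i\a_3}$. {\it For every triangulation of $T^3$,}
\be I(s)=\int\frac{d^3\a}{\det\Delta_\a}\;W_s(\a)\,\bar\Psi_E(\a)\;\Big/\int\frac{d^3\a}{\det\Delta_\a}\,.\label{torus}\ee
In particular, these states span an infinite-dimensional space, whereas the states (\ref{main}) span at most one dimension.

We first consider $\a\notin2\pi\mathbb Z^3$. The calculation is then an instance of the torsion method of \cite{bn,bs}, and it is related to the toron calculations in lattice gauge theory \cite{tor}. The adjoint representation splits into a trivial real line and a complex line with the holonomies $e^{i\a_a}$. Let $d_0,d_1,d_2$ be the coboundary operators of the dual cell decomposition with coefficients in the complex line, and let $[d]$ be the product of the non-zero singular values of $d$. This cochain complex is acyclic and
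\be [d_0]\,[d_2]=[d_1]\,.\label{tors}\ee
Indeed, acyclicity and the modulus $[d_0][d_2]/[d_1]$ of the Reidemeister torsion do not depend on the cell decomposition \cite{mil}. For a cube with opposite faces identified, the three operators are exterior multiplication by the non-zero vector $\zeta_a=e^{i\a_a}-1$. This gives $[d_0]=[d_2]=|\zeta|$ and $[d_1]=|\zeta|^2$.

On the complex line, $d_0$ is the linearized gauge action and $d_1$ is the linearized curvature. By acyclicity, the null directions of the Hessian of $S$ are exactly the gauge directions and the three variations of $\a$. The Laplace method with a non-degenerate normal Hessian then applies. The real line contributes a factor independent of $\a$. The complex line contributes $[d_0]^2$ from the volume of the orbit and $[d_1]^{-2}$ from the Gaussian integral. By (\ref{tors}) their product is $1/\det(d_2d_2^\dagger)$. The three-cells of the dual decomposition are the vertices of the triangulation, and $d_2d_2^\dagger=\Delta_\a$.

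It remains to show that the eight singular points $\a\in2\pi\mathbb Z^3$ carry no mass. By (\ref{comp}) it suffices to do so for the cube, where $S$ is built from the commutators of $g_1,g_2,g_3$. In this case the normal space at a regular point has real dimension four, so that $J_t(1)\ge c\,t^2$. Near a singular point write $g_a=\pm(1-|\vec x_a|^2)^{1/2}+i\vec x_a\cdot\vec\sigma$. Then $\sin(|g_ag_bg_a^{-1}g_b^{-1}|/4)=|\vec x_a\times\vec x_b|$. If $y_1\ge y_2\ge y_3\ge0$ are the singular values of the matrix $(\vec x_1,\vec x_2,\vec x_3)$, this implies
$$S\ge4\sum_{a<b}|\vec x_a\times\vec x_b|^2\ge4y_1^2\,(y_2^2+y_3^2)\,.$$
The volume element in these variables is proportional to $\prod_{a<b}(y_a^2-y_b^2)\le y_1^4y_2^2$, and the Haar density is bounded for small $y_1$. The region $y_1<\epsilon$ therefore contributes to $J_t(1)$ at most a constant times
$$\int_0^\epsilon dy_1\,y_1^4\int_0^\infty dy_2\int_0^\infty dy_3\;y_2^2\,e^{-4y_1^2(y_2^2+y_3^2)/t}=\frac{\pi}{128}\,\epsilon\,t^2\,.$$
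Its $\nu$-measure is $O(\epsilon)$, which completes the proof of (\ref{torus}).

The formula becomes elementary if the unit cube itself is used as the cell decomposition. The edges are then loops, but $g_a=\pm1$ is still a null set for the measure just found, so that (\ref{lim}) holds. Let $\vec E^a$ be a constant non-degenerate densitized triad for a flat metric $h$, and put $Q^{ab}=\vec E^a\cdot\vec E^b=(\det h)\,h^{ab}$. The gauge average is an average of $\exp(i\sum_a\a_a\,\vec n\cdot\vec E^a)$ over unit vectors $\vec n$, and $\Delta_\a=|\zeta|^2$. Hence
\be I(s)=\frac1z\int_{[-R,R]^3}\frac{d^3\a\;W_s(\a)}{\sum_a\sin^2(\a_a/2)}\;\frac{\sin\sqrt{Q^{ab}\a_a\a_b}}{\sqrt{Q^{ab}\a_a\a_b}}\,,\label{cube}\ee
where $z$ is the same integral for $W_s=1$ and $Q=0$.

{\it The state (\ref{cube}), even up to normalization, determines the flat metric $h$.} A spin-$\frac12$ loop with winding vector $w$ has $W_s=2\cos(w\cdot\a/2)$. These loops give all the Fourier coefficients of the even integrable function $\bar\Psi_E/\det\Delta_\a$, and hence they determine $\bar\Psi_E$ up to a factor. On the open cube $(0,2\pi)^3$ this function is the average over $\vec n$ of $\rho(p)\,e^{i\a\cdot p}$, where $p^a=\vec n\cdot\vec E^a$. Here $\rho=1$ for $R=2\pi$, and $\rho=\prod_a\frac12(1+e^{-4\pi ip^a})$ for $R=4\pi$. The average is an entire function of $\a$, so it is determined everywhere. It is the Fourier transform of a measure whose support is the ellipsoid $(Q^{-1})_{ab}\,p^ap^b=1$, since the zeros of $\rho$ are nowhere dense on this ellipsoid. The ellipsoid fixes $Q$, and hence $h$.

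This dependence on the background does not survive an unlimited refinement. In a simplicial triangulation no two dual edges have the same pair of endpoints. After a random gauge transformation the vectors $\vec A_l$ are therefore pairwise independent, each with the distribution (\ref{haar}). The phase $\sum_l\vec A_l\cdot\vec E_l$ then has mean zero and variance at most $\frac13R^2\sum_l|\vec E_l|^2$. Using $|e^{ix}-1-ix|\le x^2/2$ we find, on every $\S$,
\be \big|I(s)-I(s)|_{E=0}\big|\le\frac{R^2}{6}\,\sup|W_s|\,\sum_l|\vec E_l|^2\,.\ee
For a fixed smooth triad and a regular mesh of size $\epsilon$ there are $O(\epsilon^{-3})$ fluxes of size $O(\epsilon^2)$, so that the bound is $O(\epsilon)$. The undeformed state can thus encode the geometry at a finite discretization, as in (\ref{cube}), but it does not provide a continuum vacuum peaked at $E$.

\bigskip
The third result is the matrix (\ref{C}) itself. It commutes with the rotations around $\vec E$, so it is diagonal in the basis $|j,m\rangle$ quantized along $\vec E$. Let $u$ be the cosine of the angle between $\vec A$ and $\vec E$, and put $p_{m\mu}(u)=|d^{(j)}_{m\mu}(\arccos u)|^2$, where $d^{(j)}$ is the Wigner matrix. This is a polynomial of degree $2j$, and we set it to zero for $|\mu|>j$. Diagonalizing $D^{(j)}(g)$ along $\vec A$ gives $D^{(j)}_{mm}=\sum_\mu p_{m\mu}(u)\,e^{i\mu A}$. By (\ref{haar}), the eigenvalues are
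\be C_{jm}(E)=\frac{2j+1}{R}\sum_\mu\int_{-1}^1du\;p_{m\mu}(u)\int_0^RdA\,\sin^2(A/2)\,\cos[(Eu+\mu)A]\,,\ee
where $E=|\vec E|$. The imaginary part has cancelled because $p_{m,-\mu}(-u)=p_{m\mu}(u)$. We now use
$$4\sin^2(A/2)\cos xA=2\cos xA-\cos(x+1)A-\cos(x-1)A$$
and shift the index $\mu$. With $r_{m\mu}=2p_{m\mu}-p_{m,\mu-1}-p_{m,\mu+1}$ this gives
\be C_{jm}(E)=\frac{2j+1}{4R}\sum_{\mu=-j-1}^{j+1}\int_{-1}^1du\;r_{m\mu}(u)\,\frac{\sin R(Eu+\mu)}{Eu+\mu}\,.\ee
Expanding the polynomial $r_{m\mu}$ around $u=-\mu/E$, we obtain for $E>0$
\be C_{jm}(E)=\frac{2j+1}{4R}\sum_{\mu=-j-1}^{j+1}\;\sum_{n=0}^{2j}\frac{r^{(n)}_{m\mu}(-\mu/E)}{n!\,E^{n+1}}\,\big[K_n(\mu+E)-K_n(\mu-E)\big]\,,\label{eig}\ee
where
\be K_n(a)=\int_0^a x^{n-1}\sin Rx\;dx\,.\ee
The function $K_0$ is the sine integral, and the other $K_n$ are elementary.

Since $\sum_mp_{m\mu}=1$ for $|\mu|\le j$, only the terms with $n=0$ and $\mu=\pm j,\pm(j+1)$ remain in the trace. For $R=4\pi$ they reproduce the expression for $C_j(E)$ given in \cite{err}. The trace is only a small part of the insertion when the flux is large. For $R=2\pi$ the Plancherel formula gives $\sum_{j,m}C_{jm}^2/(2j+1)=1$. The scalar parts of the matrices are the Fourier coefficients of the class average $\sin(EA)/(EA)$ of $\psi$, so that their share of this sum is
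\be \sum_jC_j(E)^2=\frac1\pi\int_0^{2\pi}dA\,\sin^2(A/2)\,\frac{\sin^2EA}{(EA)^2}\le\frac1{2E^2}\,.\ee

\end{document}
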